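\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\FG}{\mathfrak{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[Stable rationality of the quotients of $\Pro^4$]{Stable rationality of the quotients of $\Pro^4$ by finite groups of automorphisms}
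\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of the complex projective space $\Pro^n$, where $n\leq 4$. We prove that $\Pro^n/G$ is stably rational, with at most four explicit exceptions, all in dimension $4$. If $G$ is solvable and not primitive, then $\Pro^4/G$ is rational. The bound on the dimension is sharp: for each $n\geq 5$ stable rationality fails for infinitely many nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a complex vector space $V$. The linear form of Noether's problem \cite{Noe13} asks whether $V/G$ is rational, or at least stably rational. Since $V/G$ is birational to $\Pro(V)/G\times\A^1$, this leads to quotients of projective spaces. Saltman \cite{Sal84} and Bogomolov \cite{Bog88} showed that stable rationality can fail. We are interested in the dimension in which the failure begins.

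Quotients of $\Pro^1$ and $\Pro^2$ are rational by the theorems of L\"uroth and Castelnuovo. Trepalin \cite{Tre14} proved the rationality of $\Pro^2/G$ over every field of characteristic zero, and pointed out the open problem for $\Pro^3$. In that dimension one has the following result.

\begin{theorem}[{\cite{Pr10}; see also \cite{KMP93}, \cite{KP10}, \cite{HKY11}}]
\label{solv3}
If $G\subset\PGL_4(\CC)$ is a finite solvable group, then $\Pro^3/G$ is rational.
\end{theorem}

Prokhorov \cite{Pr10} treats many non-solvable groups as well. He leaves a finite list of primitive groups, for which even stable rationality is recorded as unknown in \cite{BT17}. For a part of this list the rationality of $\CC^4/G$ is stated by Karzhemanov \cite{Kar12}; we do not use that paper.

For $\Pro^4$ the known results concern special classes of groups. Kang and Prokhorov \cite[Theorem 1.4]{KP10} proved rationality for $2$-groups. Stable rationality for $\AG_6$ was obtained only recently by Scavia \cite{Sca26}, after which Scavia, Tschinkel and Zhang \cite{STZ26} solved Noether's problem for all alternating groups.

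We consider all finite subgroups of $\PGL_5(\CC)$. Let $\Phi\cong\CG_5^2$ be the image in $\PGL_5(\CC)$ of the Heisenberg group of order $125$. Its normalizer is $\Phi\rtimes\SL_2(\F_5)$. Our main results are the next two theorems.

\begin{theorem}
\label{main}
Let $n\leq 4$ and let $G\subset\PGL_{n+1}(\CC)$ be a finite group. Then $\Pro^n/G$ is stably rational, except possibly when $n=4$ and $G$ is conjugate to one of the four groups
$$
\Phi\rtimes Q_8,\qquad \Phi\rtimes Q_{12},\qquad \Phi\rtimes\SL_2(\F_3),\qquad \PSL_2(\F_{11}).
$$
\end{theorem}

\begin{theorem}
\label{solv4}
If a finite group $G\subset\PGL_5(\CC)$ is solvable and not primitive, then $\Pro^4/G$ is rational.
\end{theorem}

There are only five solvable primitive subgroups of $\PGL_5(\CC)$ up to conjugation. We have not been able to decide stable rationality for the four groups in Theorem \ref{main}. Nevertheless, together with a known counterexample of order $64$ (see \cite{CHKK10}), the theorems locate the critical dimension in three senses.

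\begin{corollary}
\label{sharp}
For a positive integer $n$ the following are equivalent:

(i) $n\leq 4$;

(ii) $\Pro^n/G$ is stably rational for all but finitely many conjugacy classes of finite subgroups $G\subset\PGL_{n+1}(\CC)$;

(iii) $\Pro^n/G$ is rational for every finite supersolvable $G\subset\PGL_{n+1}(\CC)$;

(iv) $H^i_{\mathrm{nr}}(\CC(\Pro^n)^G,\Q/\Z)=0$ for all $i>0$ and all finite $G\subset\PGL_{n+1}(\CC)$.
\end{corollary}

The proof follows the classification of finite linear groups and rests on three constructions. The first replaces a symmetric or alternating group by a hyperoctahedral subgroup, compatibly with projective representations. It uses the Calogero--Moser matrix, which was brought into Noether's problem in \cite{STZ26}, and the classical duality of the Calogero--Moser system (see \cite{Wil98}). The second handles monomial groups by Poncelet's porism for pentagons. It is an analogue of Mestre's pencils \cite{Mes90} for alternating groups. The third handles extensions of $\Phi$ by cyclic groups, using toric models of anticanonical pairs to turn a Brauer class into a symbol in two coordinates. It is related to the cyclicity theorem of Rowen and Saltman \cite{RS96}.

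Section 2 collects general facts about quotients, and Section 3 lists the groups. Section 4 contains the Calogero--Moser construction. In Section 5 we treat $\Pro^3$, which is needed for the groups fixing a point of $\Pro^4$. In Section 6 we prove the results stated above.

Varieties are complex unless another field is named. Our notation is as follows.
\begin{itemize}
\item $\CG_n$, $\DG_{2n}$ and $Q_{4n}$ are the cyclic, dihedral and dicyclic groups of orders $n$, $2n$ and $4n$,
\item $\SG_n$ and $\AG_n$ are the symmetric and alternating groups,
\item $\FG_{20}\subset\SG_5$ is the group of affine transformations of $\Z/5$,
\item $(a,b)$ is the Brauer class of a quaternion algebra,
\item $X\approx Y$ stands for birational equivalence, and $X\sim Y$ for stable birational equivalence.
\end{itemize}

\section{Quotients and twisted forms}

We recall the no-name lemma, which is a form of Hilbert's Theorem 90.

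\begin{lemma}
\label{noname}
Let a finite group $G$ act faithfully on an irreducible variety $Y$, and let $\mathcal E$ be a $G$-equivariant vector bundle of rank $r$ on $Y$. Then $\mathcal E/G\approx Y/G\times\A^r$ and $\Pro(\mathcal E)/G\approx Y/G\times\Pro^{r-1}$.
\end{lemma}

For $Y$ as in the lemma and a quasi-projective $G$-variety $Z$, the generic fibre of $(Y\times Z)/G\to Y/G$ is a form of $Z$ over $\CC(Y)^G$. We call it the \emph{twist of $Z$ by $Y$}. The \emph{class} of an action of $G$ on $\Pro(V)$ is the obstruction in $H^2(G,\CC^*)$ to lifting it to $V$.

\begin{lemma}
\label{class}
Let $G\subset\PGL(V)$ be finite. Let $R$ be a faithful linear representation of $G$, and let $G$ act on a projective space $P$ with the same class as on $\Pro(V)$. Then $\Pro(V)/G\sim(R\times P)/G$.
\end{lemma}

\begin{proof}
The bundle $V\otimes\mathcal O_P(1)$ on $P$ is equivariant, and so is the analogous bundle on $\Pro(V)$. Apply Lemma \ref{noname} to the projections of $R\times P\times\Pro(V)$ to $R\times P$ and to $\Pro(V)$.
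\end{proof}

\begin{lemma}
\label{sum}
Let a finite group $G\subset\PGL(V_1\oplus V_2)$ preserve both summands, and let $\Gamma$ be its image in the automorphism group of $Y=\Pro(V_1)\times\Pro(V_2)$. Then $\Pro(V_1\oplus V_2)/G\approx Y/\Gamma\times\A^1$.
\end{lemma}

\begin{proof}
The space $\Pro(V_1\oplus V_2)$ is equivariantly birational to a line bundle on $Y$. Its quotient by the kernel of $G\to\Gamma$ is a power of this bundle, so Lemma \ref{noname} applies.
\end{proof}

\begin{lemma}
\label{surf}
Let $K=\CC(t)$.

(i) Every $K$-form of a projective toric surface is $K$-rational.

(ii) Let $C$ be a smooth conic over $K(u)$. Assume that the closed points of $\Pro^1_K$ where its Brauer class ramifies have total degree at most $3$. Then the function field of $C$ is rational over $K$.
\end{lemma}

\begin{proof}
In both cases there is a smooth projective geometrically rational model $S$ over $K$ with $K_S^2\geq5$. In (i) take a minimal model of the minimal resolution (see \cite[Section 2]{Tre14}). In (ii) take a relatively minimal conic bundle; it has at most three singular geometric fibres. By \cite{GHS03} one has $S(K)\neq\varnothing$. These two properties imply $K$-rationality by \cite[Chapter 4]{Isk96}.
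\end{proof}

We also use freely that unirational complex surfaces are rational, and that the quotient of a projective space by the image of a reflection group is a weighted projective space \cite{ST54}.

\section{Finite subgroups in $\PGL_4(\CC)$ and $\PGL_5(\CC)$}

A finite subgroup of $\PGL(V)$ is \emph{transitive} if its preimage in $\SL(V)$ is irreducible. A transitive group is \emph{imprimitive} if it permutes the summands of a non-trivial direct sum decomposition of $V$, and \emph{primitive} otherwise.

\begin{theorem}[{\cite{Bl17}; see also \cite{CS19}}]
\label{list4}
A finite non-solvable subgroup of $\PGL_4(\CC)$ is of one of the following types.

{\rm(A)} An intransitive group.

{\rm(B)} A group isomorphic to $\AG_5$, $\SG_5$, $\AG_6$, $\SG_6$ or $\AG_7$.

{\rm(C)} A primitive group preserving a smooth quadric.

{\rm(D)} A group interchanging two skew lines.

{\rm(E)} The group $\PSL_2(\F_7)$.

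{\rm(F)} The group $\mathrm{PSp}_4(\F_3)$, which is the image of a reflection group.

{\rm(G)} A group having the image $\CG_2^4$ of the Heisenberg group of order $32$ as a normal subgroup, with $G/\CG_2^4\subset\SG_6$.
\end{theorem}

\begin{theorem}[{\cite{Br67}; see also \cite[\S8.5]{Fe71}}]
\label{list5}
A finite primitive subgroup of $\PGL_5(\CC)$ is of one of the following types.

{\rm(H)} A group isomorphic to $\AG_5$, $\SG_5$, $\AG_6$ or $\SG_6$.

{\rm(I)} The group $\mathrm{PSp}_4(\F_3)$, which is the image of a reflection group.

{\rm(J)} The group $\PSL_2(\F_{11})$.

{\rm(K)} A group conjugate to $\Phi\rtimes H$, where $H\subset\SL_2(\F_5)$ is one of $\CG_3$, $\CG_6$, $Q_8$, $Q_{12}$, $\SL_2(\F_3)$, $\SL_2(\F_5)$.
\end{theorem}

The groups $H$ in (K) are the subgroups having no invariant line in $\F_5^2$.

\section{Calogero--Moser duality}

Let $n\geq5$ and $m=\lfloor n/2\rfloor$. Let $I$ consist of $\pm1,\dots,\pm m$, together with $0$ if $n$ is odd. Choose an orthonormal basis $(e_i)_{i\in I}$ of $\CC^n$; this embeds $\SG_n$ in $\OO_n$. Let $W\cong\CG_2\wr\SG_m$ be the group of permutations commuting with $i\mapsto-i$, and put $W^+=W\cap\AG_n$. Note that $W$ is solvable for $n\leq7$.

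Let $R$ be the permutation representation of $\SG_n$, with coordinates $x_i$, and put
$$
\Sigma=\{(\lambda,p)\in\CC^I\times\CC^I\mid \lambda_{-i}=-\lambda_i,\ p_{-i}=p_i\}.
$$
This is a faithful representation of $W$. Let $R^0\subset R$ and $\Sigma^0\subset\Sigma$ be the open sets where the $x_i$, respectively the $\lambda_i$, are distinct. On $\Sigma^0$ define a matrix $X(\lambda,p)$ by
$$
X_{ii}=p_i,\qquad X_{ij}=\frac1{\lambda_j-\lambda_i}\quad(i\neq j).
$$
Finally, let $\mathcal C$ be the $\OO_n$-variety of triples $(X,A,v)$, where $X$ is a self-adjoint operator on $\CC^n$, $A$ is a skew-adjoint operator, $v\in\CC^n$, and
\begin{equation}
\label{cm}
XA-AX=\langle v,\cdot\rangle v-\mathrm{id}.
\end{equation}

\begin{proposition}
\label{dual}
The open subset of $\mathcal C$ where $X$ has simple spectrum is $(\OO_n\times R^0)/\SG_n$, and on it $X$ has eigenvalues $x_i$. The open subset where $A$ has simple spectrum is $(\OO_n\times\Sigma^0)/W$, and on it $X$ is conjugate to $X(\lambda,p)$. For fixed $\lambda$, a point of the second subset belongs to the first one if all $|p_i-p_j|$ with $j\neq\pm i$ are large enough.
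\end{proposition}

\begin{proof}
Suppose that $X$ or $A$ has simple spectrum, and write $v=\sum v_i$ according to its eigenspaces. In an eigenbasis the left side of \eqref{cm} has zero diagonal. Hence $\langle v,v_i\rangle=1$. So the $v_i$ form a basis, in which the right side has all off-diagonal entries equal to $1$.

For the operator $X$ this basis is orthonormal, and it is unique up to $\SG_n$. Equation \eqref{cm} and skew-adjointness say exactly that $A_{ij}=1/(x_i-x_j)$ and $A_{ii}=0$.

For the operator $A$ we number the eigenvalues so that $\lambda_{-i}=-\lambda_i$. The numbering is unique up to $W$, and $\langle v_i,v_j\rangle=\delta_{i,-j}$. Equation \eqref{cm} and self-adjointness say exactly that $X=X(\lambda,p)$ with $p_{-i}=p_i$. The group $\OO_n$ acts simply transitively on the bases with this Gram matrix. One of them is
$$
\tfrac12(1-\sqrt{-1})\,e_i+\tfrac12(1+\sqrt{-1})\,e_{-i},\qquad i\in I,
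$$
and $W\subset\OO_n$ permutes it in the natural way. This gives the second description.

When the differences $p_i-p_j$ tend to infinity, the eigenvalues of $X(\lambda,p)$ differ by $o(1)$ from those of its diagonal blocks. These are $p_j\pm\sqrt{-1}/(2\lambda_j)$, and $p_0$ for odd $n$, so they are distinct.
\end{proof}

Dividing the intersection of the two open sets by $\OO_n$ or by $\mathrm{SO}_n$, we get for any irreducible $\OO_n$-variety $Z$
\begin{equation}
\label{swap}
(R\times Z)/\SG_n\approx(\Sigma\times Z)/W,\qquad (R\times Z)/\AG_n\approx(\Sigma\times Z)/W^+.
\end{equation}
The scaling $x\mapsto cx$ corresponds to $(\lambda,p)\mapsto(c^{-1}\lambda,cp)$.

\begin{proposition}
\label{reduce}
Let $G=G_1\times G_2\subset\PGL(V)$ be finite. Suppose that $n\geq5$ and that either $G_1=\AG_n$, or $G_1=\SG_n$ and $G_2$ is trivial. If the class of the action of $G_1$ is killed by $2$, then
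$$
\Pro(V)/G\sim\Pro(V)/\bigl((G_1\cap W)\times G_2\bigr).
$$
\end{proposition}

\begin{proof}
Since $\AG_n$ is perfect, the class of the action is a sum of classes $\gamma_i\in H^2(G_i,\CC^*)$. By Schur's theorem the only element of order $2$ in $H^2(G_1,\CC^*)$ is the class of the spinor representation. So there is a projective space $P_1$ with an action of $\OO_n$ whose class on $G_1$ is $\gamma_1$. Choose a projective space $P_2$ with an action of $G_2$ of class $\gamma_2$, and a faithful representation $R_2$ of $G_2$. Take $Z=P_1\times(R_2\times P_2)/G_2$ in \eqref{swap}, and apply Lemma \ref{class} to both sides.
\end{proof}

An earlier reduction for double covers of $\SG_n$ and $\AG_n$, from odd $n$ to $n-1$, is due to Plans \cite{Pl09}.

\section{Stable rationality of the quotients of $\Pro^3$}

In this section we prove Theorem \ref{main} for $n=3$. By Theorem \ref{solv3} we may assume that $G$ is listed in Theorem \ref{list4}. In type (A) the quotient is rational by Lemma \ref{sum}, and in type (F) it is a weighted projective space. Type (B) follows from Proposition \ref{reduce} and Theorem \ref{solv3}, since the class of the action is killed by $4$ and the Schur multiplier has order $2$ or $6$. The same argument covers any subgroup isomorphic to $\AG_5\times G_2$ with $G_2$ solvable. Applied twice, it covers $\AG_5\times\AG_5$.

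\subsection{Groups preserving a quadric or a pair of lines}
These groups are also considered in \cite{Pr10}. By Goursat's lemma, a finite non-solvable subgroup of $\PGL_2(\CC)^2$ is either isomorphic to $\AG_5$, or is the product of its two projections, one of which is $\AG_5$.

In type (C) the subgroup of $G$ preserving both rulings has this form. So $G$ is $\SG_5$, or $\AG_5\times G_2$ as above, or the normalizer of $\AG_5\times\AG_5$ in the automorphism group of the quadric. The last group is the image of the reflection group of type $H_4$. This settles type (C).

In type (D) let $G$ interchange $\Pro(V_1)$ and $\Pro(V_2)$. It acts on $Y=\Pro(V_1)\times\Pro(V_2)$ with a cyclic kernel $A$, say of order $d$. Put $\Gamma=G/A$. The subgroup $\Gamma^0$ preserving the factors is $\AG_5$ or $\AG_5\times\AG_5$. Let $D$ be the commutator subgroup of its preimage in $\GL_4(\CC)$. Then $D\subset\SL(V_1)\times\SL(V_2)$ maps onto $\Gamma^0$, with kernel contained in $\{(\pm1,\pm1)\}$.

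Suppose that $d$ is even. The quotient $\Pro^3/A$ is birational to the projectivization of $\mathcal E=\mathcal O_Y(-d,0)\oplus\mathcal O_Y(0,-d)$. The action of $D$ on $\mathcal E$ factors through $\Gamma^0$. So the obstruction to lifting the action of $\Gamma$ from $\Pro(\mathcal E)$ to $\mathcal E$ vanishes on $\Gamma^0$. The restriction $H^2(\Gamma,\CC^*)\to H^2(\Gamma^0,\CC^*)$ is injective, because $\Gamma^0$ is perfect and $\Gamma/\Gamma^0$ is cyclic. Therefore $\Pro^3/G\approx Y/\Gamma\times\Pro^1$ is rational.

Suppose that $d$ is odd. Then $(1,-1)\notin D$. This excludes $\Gamma^0=\AG_5\times\AG_5$, for which $D=\SL_2(\F_5)^2$. Thus the image of $D$ in $G$ is a normal subgroup $\AG_5$ of index $2d$. The preimage of an involution of $G/\AG_5$ is a complement to $A$. We identify it with $\Gamma$; it is $\SG_5$ or $\AG_5\times\CG_2$. The generic fibres of $\Pro^3/\Gamma$ and $\Pro^3/G$ over $Y/\Gamma$ are birational to torsors under the same one-dimensional torus, with classes $\xi$ and $d\xi$. The torus splits over a quadratic extension, so $2\xi=0$. Hence $\Pro^3/G\approx\Pro^3/\Gamma$, which is stably rational.

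\subsection{The Klein group}
Let $G=\PSL_2(\F_7)$ act on $\Pro^2$ through a linear three-dimensional representation. Then $\Pro^3/G\sim(\Pro^2\times\Pro^3)/G$. The twist of $\Pro^3$ by $\Pro^2$ is a Severi--Brauer variety over $F=\CC(\Pro^2)^G$, whose class $\alpha$ comes from $H^2(G,\CC^*)\cong\Z/2$. Index equals period over $F$ (see \cite{dJ04}), so this variety is stably birational over $F$ to a conic with class $\alpha$.

The reflection group $G\times\{\pm1\}$ has basic invariants $f_4$, $f_6$, $f_{14}$. Hence $F=\CC(t,u)$, where $t=f_6^2/f_4^3$ and $u=f_{14}/(f_4^2f_6)$. On the affine $u$-line over $\CC(t)$ the class $\alpha$ can ramify only at the image of the $21$ mirrors. This image is given by an invariant of degree $42$, so it has degree at most $3$ in $u$.

An extension of the valuation $u=\infty$ to $\CC(\Pro^2)$ is centred at one of the $24$ points $f_4=f_6=0$. Their stabilizers are cyclic of order $7$. So the decomposition group has trivial Schur multiplier, and $\alpha$ splits over the completion. Lemma \ref{surf}(ii) settles type (E).

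\subsection{Groups normalizing the Heisenberg group}
Let $G$ be of type (G) and put $H=G/\CG_2^4$. In the hyperplane $\sum x_i=0$ of $\Pro^5$ consider the Segre cubic and the Igusa quartic
$$
\mathcal S=\Bigl\{\sum x_i^3=0\Bigr\},\qquad \mathcal I=\Bigl\{\Bigl(\sum x_i^2\Bigr)^2=4\sum x_i^4\Bigr\}.
$$
The varieties $\Pro^3/\CG_2^4$, $\mathcal I$ and $\mathcal S$ are $\SG_6$-equivariantly birational. They are also birational to the moduli space $M_{0,6}$, with the action twisted by an outer automorphism (see \cite{KMP93} and \cite[Chapters 9, 10]{Dol12}).

If $H$ is a transitive subgroup $\AG_5$ or $\SG_5$, then it fixes one of the marked points. Sending this point to infinity identifies $M_{0,6}$ birationally with $\Pro^3$, and we are in type (B). If $H$ is $\SG_6$ or the stabilizer $\SG_5$ of a coordinate, then $\mathcal S/H$ is $\Pro(2,4,5,6)$ or $\Pro(1,2,4,5)$. Two non-solvable subgroups remain. In the next lemmas we put $r_{ij}=(\lambda_i-\lambda_j)^{-2}$.

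\begin{lemma}
If $H=\AG_5$ fixes a coordinate, then $\mathcal S/H$ is rational.
\end{lemma}

\begin{proof}
Use Proposition \ref{dual} with $n=5$. The cone over $\mathcal S$ is given in $R$ by $\tr X^3=(\tr X)^3$. On $\Sigma^0$ this equation reads
$$
\sum_{i\in I}p_i^3-\Bigl(\sum_{i\in I}p_i\Bigr)^3=3\sum_{i\neq j}r_{ij}p_i.
$$
The line in $\Pro^2$ defined by the right side moves with $\lambda$, so for general $\lambda$ the two sides are coprime. Thus the hypersurface is irreducible. The left side vanishes at $(p_0,p_1,p_2)=(0,1,-1)$. Going to infinity in this direction, we see that the hypersurface meets the locus where $X$ has simple spectrum.

Hence $\mathcal S/H$ is birational to the quotient of the hypersurface by $\Gm\times W^+$. The quotient by $\Gm$ is generically a double cover of $\Pro^1\times\Pro^2$, with coordinates $\lambda$ and $p$. The covering involution $(\lambda,p)\mapsto(-\lambda,p)$ belongs to $W^+\cong\CG_2^2$. So $\mathcal S/H\approx(\Pro^1\times\Pro^2)/\CG_2$, which is rational by Lemma \ref{noname}.
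\end{proof}

\begin{lemma}
The variety $\mathcal I/\AG_6$ is rational.
\end{lemma}

\begin{proof}
Take $n=6$. In terms of the elementary symmetric functions $E_i$ of the eigenvalues of $X$, the cone over $\mathcal I$ is $E_1=E_2^2-4E_4=0$. We use the classical formula
$$
\det(z-X(\lambda,p))=\sum_\mu\ \prod_{\{i,j\}\in\mu}r_{ij}\prod_{k\text{ not covered by }\mu}(z-p_k),
$$
where $\mu$ runs over all sets of disjoint pairs in $I$. It holds because the contributions of the cycles with a given support of size at least $3$ cancel: the sum over the positions of one index telescopes.

Let $m_d$ be the sum of $\prod_{\mu}r_{ij}$ over all $\mu$ consisting of $d$ pairs. The equation $E_1=0$ means $p_1+p_2+p_3=0$. Put $\varepsilon=p_1p_2+p_1p_3+p_2p_3$. The formula gives
$$
E_2^2-4E_4=m_1^2-4m_2-4\sum_{\{i,j\}}r_{ij}\,(\varepsilon+p_i^2+p_ip_j+p_j^2).
$$
The terms with $j\neq-i$ vanish. Put $a_j=r_{j,-j}=1/(4\lambda_j^2)$, and let $\{j,k,l\}=\{1,2,3\}$. Our equation becomes $4b(p)=\kappa$, where
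$$
b(p)=\sum_{j=1}^3a_j(p_j-p_k)(p_j-p_l),\qquad \kappa=m_1^2-4m_2.
$$
This is an irreducible family of affine conics. At their points at infinity $p_1$, $p_2$, $p_3$ are distinct. So by Proposition \ref{dual} its quotient by $\Gm\times W^+$ is birational to $\mathcal I/\AG_6$.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $a_j$. Expanding $m_1^2-4m_2$ gives
$$
\kappa=s_1^2-4s_2+32\sum_{j=1}^3\frac{a_ka_l\bigl((a_k+a_l)(a_k+a_l-a_j)+4a_ka_l\bigr)}{(a_k-a_l)^2}.
$$
The group $W^+$ consists of permutations and even sign changes of $\lambda_1,\lambda_2,\lambda_3$. The functions $p_j'=\lambda_1\lambda_2\lambda_3s_1p_j$ are invariant under $\Gm$ and under these sign changes. We pass to $p'$ and normalize $s_1=1$. The quotient is then birational to the conic
$$
b(p')=\frac{\kappa}{256\,s_3}
$$
over $F=\CC(s_2,s_3)$, where $p'$ runs over the elements of trace zero in the cubic extension $F(a_1)$. Put $u=1-3s_2$ and $w=2-9s_2+27s_3$. Bringing $\kappa$ to a common denominator, one gets $\kappa=N/\Delta$, where
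\begin{gather*}
\Delta=4u^3-w^2=27\prod_{j<k}(a_j-a_k)^2,\\
N=5(4u+15)w^2-32u(7u+5)w+4u^2(12u^2+69u+16).
\end{gather*}

The form $b$ depends only on the differences of the $p_j$. In these differences its discriminant is $1-4s_2=(4u-1)/3$. So over $F$ its discriminant is $(4u-1)\Delta$, up to squares. At $p_j=1/a_j$ it takes the value $u/s_3$. Hence the class of the conic is $\bigl((4u-1)\Delta,\ uN\Delta\bigr)$.

Define $t$ by $w=u+tu(4u-1)$, so that $F=\CC(t,u)$. Then $\Delta=u^2(4u-1)g$ and $N=u^2(4u-1)h$, where
\begin{gather*}
g=(1-t)^2-4t^2u,\\
h=3(4u+7)-2t(92u+5)+5t^2(4u+15)(4u-1).
\end{gather*}
The class becomes $(g,uh)$. It is unramified at $u=0$, since $g(0)$ is a square. It is unramified at $u=\infty$, since the leading coefficients $-4t^2$ and $80t^2$ are squares in $\CC(t)$. The polynomial $gh$ has degree $3$ in $u$, so Lemma \ref{surf}(ii) applies.
\end{proof}

This proves Theorem \ref{main} for $n=3$.

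\section{Rationality and stable rationality of the quotients of $\Pro^4$}

Let $G\subset\PGL_5(\CC)$ be a finite group.

\subsection{Intransitive groups}
\label{intr}
If $G$ fixes a point, then by Lemma \ref{sum} one has $\Pro^4/G\approx\Pro^3/\Gamma\times\A^1$ for a quotient $\Gamma$ of $G$. This is stably rational by Section 5, and rational for solvable $G$ by Theorem \ref{solv3}. Otherwise the irreducible summands have dimensions $2$ and $3$, and $\Pro^4/G$ is rational by Lemma \ref{sum} and the following statement.

\begin{proposition}
Let $\Gamma\subset\PGL_2(\CC)\times\PGL_3(\CC)$ be a finite group whose second projection $\Gamma_3$ is transitive. Then $(\Pro^1\times\Pro^2)/\Gamma$ is rational.
\end{proposition}

\begin{proof}
Put $N'=\Gamma\cap\PGL_2(\CC)$ and $N=\Gamma\cap\PGL_3(\CC)$. The group $Q=\Gamma/(N'\times N)\cong\Gamma_3/N$ acts faithfully both on $\Pro^1/N'\cong\Pro^1$ and on $\Pro^2/N$. If $Q$ does not contain $\CG_2^2$, then it is cyclic or dihedral of twice odd order. Its action on $\Pro^1$ is then linearizable, and the quotient is birational to $\Pro^1\times\Pro^2/\Gamma_3$ by Lemma \ref{noname}.

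Let $Q$ contain $\CG_2^2$. The generic fibre over $\Pro^1/\Gamma$ is a form of $\Pro^2/N$, so by Lemma \ref{surf}(i) it is enough to show that this surface is toric. If $N$ is intransitive, then it is diagonal by Clifford's theorem, and we are done. Assume that $N$ is transitive.

Suppose that $\Gamma_3$ is imprimitive, with diagonal subgroup $A$. Then $N$ contains an element $c$ permuting the coordinates cyclically. So it contains $[c,A]$, whose index in $A$ divides $3$. Thus $|Q|$ divides $6$, a contradiction.

So $\Gamma_3$ is primitive, and it is not simple. By the classification (see \cite[Section 3]{Tre14}) it is $\CG_3^2\rtimes H$, where $H$ is $\CG_4$, $Q_8$ or $\SL_2(\F_3)$, and $N\supset\CG_3^2$. The condition on $Q$ forces $N=\CG_3^2\rtimes\CG_2$. This group is generated by reflections, so $\Pro^2/N$ is a weighted projective plane.
\end{proof}

Now let $G\subset\PGL_5(\CC)$ be any subgroup isomorphic to $\AG_5$, $\SG_5$, $\AG_6$ or $\SG_6$. Its class is killed by $5$, hence trivial. The group $G\cap W$ has order prime to $5$, so it is intransitive. By Proposition \ref{reduce} the quotient $\Pro^4/G$ is stably rational. In particular, this settles type (H).

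\subsection{Imprimitive groups}
An imprimitive group $G$ is monomial. Let $A$ be its diagonal subgroup. The group $H=G/A\subset\SG_5$ is one of $\CG_5$, $\DG_{10}$, $\FG_{20}$, $\AG_5$, $\SG_5$. We index the coordinates by $\Z/5$. Let $\Lambda\subset\Z^5$ be the lattice of vectors with sum zero, and let $\Lambda^*=\Z^5/\Z(1,\dots,1)$.

The $A$-invariant Laurent monomials of degree zero form an $H$-sublattice $M\subset\Lambda$ of finite index. Let $T_M$ be the torus with character lattice $M$. Then $\Pro^4/G\approx U/H$, where $U=\{\prod x_i\neq0\}/A$ is an $H$-equivariant torsor under $T_M$.

\begin{lemma}
\label{lattice}
The $H$-lattice $M$ is isomorphic to $\Lambda$ or $\Lambda^*$, or else $H=\FG_{20}$ and $M$ is isomorphic to $\Lambda\otimes\sgn$ or $\Lambda^*\otimes\sgn$. If $H$ is solvable, then $U\cong T_M$ as an $H$-variety. In all cases $U/H\sim T_M/H$.
\end{lemma}

\begin{proof}
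Let $\zeta$ be a primitive fifth root of unity. As $\FG_{20}$-lattices, $\Lambda^*=\Z[\zeta]$ and $\Lambda=(1-\zeta)$. So $M$ is an ideal $(a)$ of the principal ideal domain $\Z[\zeta]$. For $H=\CG_5$ this gives $M\cong\Lambda$. For $H=\DG_{10}$ the unit $\bar a/a$ is a root of unity, so we may take $\bar a=\pm a$. Then $M$ is isomorphic to $(1)$ or to $(\zeta-\zeta^{-1})$. For $H=\FG_{20}$ the ideal is Galois invariant, so it is an integer multiple of $(1-\zeta)^j$ with $0\leq j\leq3$. Since $(1-\zeta)^2=(\sqrt5)$, we get the four lattices of the statement.

For $H\supset\AG_5$ the module $\Lambda/q\Lambda$ is simple for primes $q\neq5$, and the only non-zero proper submodule of $\Lambda/5\Lambda$ is the line of constants. So $M$ is an integer multiple of $\Lambda$ or of $(1-\zeta)^3\Lambda\cong\Lambda^*$.

The class of $U$ lies in $H^1(H,T_M)$. If $c$ is a $5$-cycle, then $1-c$ is an isogeny of $T_M$, so $H^1(\CG_5,T_M)=0$. All four lattices are free over the group ring of $\CG_4\subset\FG_{20}$. Hence for solvable $H$ the class vanishes on all Sylow subgroups, and $U\cong T_M$.

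For $H\supset\AG_5$ twist $U$ by the permutation representation $R$. The resulting torsor has a point over $\CC(R)^{\CG_5}$, which has degree prime to $5$ over $\CC(R)^H$. It also has a point over an extension of degree $5$, because $M$ is a permutation lattice for the stabilizer of an index. So the torsor is trivial and $(U\times R)/H\approx(T_M\times R)/H$. Apply Lemma \ref{noname}.
\end{proof}

We have $T_\Lambda=\Gm^5/\Gm$ and $T_{\Lambda^*}=\{\prod x_i=1\}\subset\Gm^5$. Tensoring with $\sgn$ means that odd permutations are composed with the involution $\iota\colon x\mapsto1/x$.

\begin{proposition}
\label{poncelet}
If $H$ is solvable, then $T_M/H$ is rational.
\end{proposition}

\begin{proof}
Let $M$ be $\Lambda$ or $\Lambda\otimes\sgn$. Adding the points $0$ and $\infty$ identifies $T_M$ birationally with $M_{0,7}$, and $\iota$ interchanges the two new points. Forget these points. The group $H$ acts faithfully on $M_{0,5}$, and $M_{0,5}/H$ is a rational surface. The universal curve descends to a conic over its function field. This conic has a divisor of degree $5$, so it is $\Pro^1$. Thus the generic fibre of $T_M/H\dashrightarrow M_{0,5}/H$ is birational to $\Pro^1\times\Pro^1$ or to a Weil restriction of $\Pro^1$. Both are rational.

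Now let $M$ be $\Lambda^*$ or $\Lambda^*\otimes\sgn$. We may assume that $H\supset\DG_{10}$. Embed $\Pro^1$ in the plane as a conic $C$, and regard $Y=(\Pro^1)^5/\DG_{10}$ as the variety of pentagons inscribed in $C$. The permutation $i\mapsto2i$ induces an involution $\sigma$ of $Y$ commuting with $\PGL_2(\CC)$. The sides of a general pentagon touch a unique conic $C'$. This defines a $\PGL_2(\CC)$-equivariant dominant map $\pi\colon Y\dashrightarrow\mathcal P$ onto a variety $\mathcal P$ of conics.

Poncelet's theorem (see \cite{GH78}) describes the fibre over a smooth conic $C'$ transversal to $C$. There are an elliptic curve $E$, a point $\tau\in E$ of order $5$ and an isomorphism $E/{\pm1}\cong C$, with quotient map $\varphi\colon E\to C$, such that the fibre consists of the pentagons
$$
\bigl(\varphi(e+i\tau)\bigr)_{i\in\Z/5},\qquad e\in E.
$$
Conversely, every triple $(E,\tau,\varphi)$ arises from such a conic. In particular, this describes the general fibre. So $\dim\mathcal P=4$, and general $\PGL_2(\CC)$-orbits in $\mathcal P$ correspond to isomorphism classes of pairs $(E,\pm\tau)$. Their stabilizers are finite, since they preserve the four points of $C\cap C'$. The involution $\sigma$ replaces $\tau$ by $2\tau$. Hence it descends to $\mathcal P$, and it acts non-trivially on $\CC(\mathcal P)^{\PGL_2(\CC)}$, because a general $E$ has only the automorphisms $\pm1$.

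The vertex sets of the pentagons in one fibre of $\pi$ are the fibres of the map $E/{\pm1}\to(E/\langle\tau\rangle)/{\pm1}$ of degree $5$. So they form a \emph{linear} pencil of binary quintics. The function $\prod x_i$ is fractional linear on this pencil. For a general fibre it is non-constant, since $0$ and $\infty$ lie in different members. Therefore
$$
\Bigl(\pi,\prod x_i\Bigr)\colon Y\dashrightarrow\mathcal P\times\A^1
$$
is birational. A general level set of $\prod x_i$ thus maps birationally onto $\mathcal P$. The non-zero level sets are irreducible and are permuted transitively by $\Gm\subset\PGL_2(\CC)$. We conclude that $\pi$ induces a birational map $T_{\Lambda^*}/\DG_{10}\dashrightarrow\mathcal P$. It commutes with $\sigma$ and $\iota$, so $T_M/H$ is birational to $\mathcal P$, $\mathcal P/\sigma$ or $\mathcal P/\sigma\iota$.

The last two varieties are birational. Indeed, choose coordinates in which $\iota=\operatorname{diag}(1,-1)$, and a non-zero $\PGL_2(\CC)$-invariant function $f$ with $\sigma f=-f$. The birational map $y\mapsto\operatorname{diag}(1,f(y))\,y$ conjugates $\sigma$ to $\sigma\iota$.

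Finally, let $Z$ be $\mathcal P$ or $\mathcal P/\sigma$. It is a unirational fourfold on which $\PGL_2(\CC)$ acts with finite general stabilizers. A finite subgroup acts generically freely on $\Pro^1$, so a Borel subgroup $B$ acts generically freely on $Z$. Torsors under $B$ over a field are trivial, whence $Z\approx B\times Z/B$. The surface $Z/B$ is unirational, so $Z$ is rational.
\end{proof}

Together with Subsection \ref{intr} and Lemma \ref{lattice}, this proves Theorem \ref{solv4}.

Let $H$ be $\AG_5$ or $\SG_5$. The variety $T_\Lambda/H\approx\Pro^4/H$ was treated in Subsection \ref{intr}, and $T_{\Lambda^*}/\SG_5\cong\A^4$. The twist of $T_{\Lambda^*}$ by the permutation representation $R$ of $\AG_5$ is the norm one torus of a quintic extension whose Galois closure has group $\AG_5$. Such a torus is stably rational over its ground field by Hoshi and Yamasaki \cite{HY17}. Since $R/\AG_5$ is stably rational, so is $T_{\Lambda^*}/\AG_5\sim(T_{\Lambda^*}\times R)/\AG_5$. Thus Theorem \ref{main} holds for all imprimitive groups.

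\subsection{Primitive groups}
Type (H) has been settled, and in type (I) the quotient is a weighted projective space. The next two propositions complete the proof of Theorem \ref{main}.

\begin{proposition}
If $G=\Phi\rtimes H$, where $H$ is $\CG_3$ or $\CG_6$, then $\Pro^4/G$ is stably rational.
\end{proposition}

\begin{proof}
Lift $H$ to a subgroup of $\SL_2(\Z)$, and identify $\Phi$ with the $5$-torsion of $T=\Gm^2$. Then $G$ acts faithfully on $T$, with $\Phi$ acting by translations. The twist of $T$ by $\Pro^4$ is a torsor under a two-dimensional torus. It has a point over $\CC(\Pro^4)^H$, since $H$ has a fixed point on $T$. It has a point over $\CC(\Pro^4)^\Phi$, where the torus splits. These extensions have coprime degrees, so the torsor is trivial. Two-dimensional tori are rational \cite{Vos67}, and therefore $\Pro^4/G\sim(\Pro^4\times T)/G$.

Put $T'=T/\Phi$ and $F=\CC(T')^H$. The twist of $\Pro^4$ by $T$ is a Severi--Brauer variety with class $\alpha\in\Br(F)$, and $5\alpha=0$. Since $\Phi$ acts freely on $T$, the pullback of $\alpha$ to $\CC(T')$ belongs to $\Br(T')$.

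Choose an $H$-equivariant smooth projective toric compactification of $T'$. Non-trivial elements of $H$ are rotations, so they preserve no non-zero cone of the fan. Hence $H$ acts freely on the boundary. It also preserves the invariant $2$-form of $T'$. So the quotient has only Du Val singularities, all away from the boundary. On its minimal resolution $S$ the image $D$ of the boundary is an anticanonical cycle of rational curves.

By \cite[Proposition 1.3]{GHK15}, after blowing up nodes of $D$ there is a birational morphism from $S$ to a smooth toric surface which maps $D$ isomorphically onto the toric boundary. Let $T''$ be the open torus of that surface, with coordinates $u$, $v$. Then $F=\CC(u,v)$.

A prime divisor of $T''$ corresponds to a curve on $S$ not contained in $D$. So every extension of its valuation to $\CC(T')$ has its centre on $T'$, and the pullback of $\alpha$ is unramified there. As $|H|$ is prime to $5$, the class $\alpha$ itself is unramified along this divisor. By purity $\alpha\in\Br(T'')$.

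The $5$-torsion of $\Br(T'')\cong\Q/\Z$ is generated by the cyclic algebra of degree $5$ given by $u$ and $v$. Thus our Severi--Brauer variety is either split, or stably birational over $F$ to the norm variety $N_{F(u^{1/5})/F}(z)=v$. The function field of the latter is rational over $\CC$, since the equation eliminates $v$.
\end{proof}

\begin{proposition}
If $G=\Phi\rtimes\SL_2(\F_5)$, then $\Pro^4/G$ is stably rational.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the variety of elliptic normal quintics in $\Pro^4$. On each such curve the translations by $5$-torsion points extend to a subgroup of $\PGL_5(\CC)$ conjugate to $\Phi$. The quintics for which this subgroup equals $\Phi$ are parametrized by a rational curve $B$ (see \cite{Hu86}). Since $G$ is the normalizer of $\Phi$, one has $\mathcal H\approx(\PGL_5(\CC)\times B)/G$.

The group $G$ acts on $B$ through $\SL_2(\F_5)$, whose Schur multiplier is trivial. Also $\PGL_5(\CC)$ is open in the projective space of matrices, on which $G$ acts by left multiplication with the same class as on $\Pro^4$. So Lemmas \ref{noname} and \ref{class} give $\mathcal H\sim\Pro^4/G$.

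By the Buchsbaum--Eisenbud theorem (see \cite{BE77}, \cite{Fis08}), the generic quintic is defined over $K=\CC(\mathcal H)$ by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix $L$ of linear forms with coefficients in $K$. This matrix is unique up to $L\mapsto c\,gLg^t$, where $(g,c)\in\GL_5\times\Gm$. The five Pfaffians are linearly independent, so the stabilizer of $L$ consists of the scalar pairs $(a,a^{-2})$. Hence the generic fibre of the Pfaffian map $\A^{50}\dashrightarrow\mathcal H$ is birational over $K$ to the split connected group $(\GL_5\times\Gm)/\Gm$. This group is rational, so $\mathcal H$ is stably rational.
\end{proof}

\subsection{Sharpness of the bound}

\begin{proof}[Proof of Corollary \ref{sharp}]
Theorem \ref{main} shows that (i) implies (ii). The preimage in $\SL_{n+1}(\CC)$ of a supersolvable group is supersolvable, hence monomial. So (i) implies (iii) by Theorems \ref{solv3} and \ref{solv4}. Restriction to the field of invariants of a Sylow $q$-subgroup is injective on $q$-primary cohomology, so (iii) implies (iv).

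It remains to refute (ii) and (iv) for $n\geq5$. The groups of order $64$ with non-trivial unramified Brauer group were determined in \cite{CHKK10}; we check one of them directly. Let $\Gamma=\CG_8\rtimes\DG_8$, where $\DG_8$ acts through an isomorphism of its central quotient with $(\Z/8)^*$. The homomorphism $(\Z/8)^*\to4\Z/8\Z$ with kernel $\{\pm1\}$ is a cocycle with values in $\Z/8$. It is a coboundary on each cyclic subgroup, but not on the whole group. Its inflation is a non-zero element of
$$
H^1\bigl(\DG_8,\operatorname{Hom}(\CG_8,\CC^*)\bigr)\subset H^2(\Gamma,\CC^*).
$$
Every abelian subgroup of $\Gamma$ has cyclic image in $(\Z/8)^*$, so this element vanishes on it. By \cite{Bog88} it gives a non-zero unramified Brauer class on $V/\Gamma$ for every faithful representation $V$.

The group $\CG_8\rtimes(\Z/8)^*$ acts faithfully on the four-dimensional space $V_4=\Q(e^{\pi i/4})\otimes_\Q\CC$. Let $V_2$ be the two-dimensional irreducible representation of $\DG_8$. Then $V=V_4\oplus V_2\oplus\CC^{n-5}$ is faithful for $\Gamma$, so (iv) fails. By Lemma \ref{sum}, adjoining scalars of any finite order on $V_2$ does not change the birational type of $\Pro(V)/\Gamma$. This gives nilpotent groups of unbounded order whose quotients are not stably rational, so (ii) fails too.
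\end{proof}

\begin{thebibliography}{CHKK10}

\bibitem[Bl17]{Bl17} H.\,F.~Blichfeldt, \emph{Finite collineation groups}, Univ. of Chicago Press, 1917.

\bibitem[Bog88]{Bog88} F.\,A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. 30 (1988).

\bibitem[BT17]{BT17} F.~Bogomolov, Yu.~Tschinkel, \emph{Noether's problem and descent}, arXiv:1711.09465.

\bibitem[Br67]{Br67} R.~Brauer, \emph{\"Uber endliche lineare Gruppen von Primzahlgrad}, Math. Ann. 169 (1967).

\bibitem[BE77]{BE77} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[CS19]{CS19} I.~Cheltsov, C.~Shramov, \emph{Finite collineation groups and birational rigidity}, Selecta Math. 25 (2019).

\bibitem[CHKK10]{CHKK10} H.~Chu, S.-J.~Hu, M.-c.~Kang, B.~Kunyavskii, \emph{Noether's problem and the unramified Brauer group for groups of order 64}, Int. Math. Res. Not. (2010).

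\bibitem[dJ04]{dJ04} A.\,J.~de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. 123 (2004).

\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem[Fe71]{Fe71} W.~Feit, \emph{The current situation in the theory of finite simple groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol.~1, 1971.

\bibitem[Fis08]{Fis08} T.~Fisher, \emph{The invariants of a genus one curve}, Proc. London Math. Soc. 97 (2008).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GH78]{GH78} P.~Griffiths, J.~Harris, \emph{On Cayley's explicit solution to Poncelet's porism}, Enseign. Math. 24 (1978).

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking, S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

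\bibitem[HKY11]{HKY11} A.~Hoshi, H.~Kitayama, A.~Yamasaki, \emph{Rationality problem of three-dimensional monomial group actions}, J. Algebra 341 (2011).

\bibitem[HY17]{HY17} A.~Hoshi, A.~Yamasaki, \emph{Rationality problem for algebraic tori}, Mem. Amer. Math. Soc. 248 (2017).

\bibitem[Hu86]{Hu86} K.~Hulek, \emph{Projective geometry of elliptic curves}, Ast\'erisque 137 (1986).

\bibitem[Isk96]{Isk96} V.\,A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem[KP10]{KP10} M.-c.~Kang, Yu.\,G.~Prokhorov, \emph{Rationality of three-dimensional quotients by monomial actions}, J. Algebra 324 (2010).

\bibitem[Kar12]{Kar12} I.~Karzhemanov, \emph{On the quotient of $\CC^4$ by a finite primitive group of type (I)}, arXiv:1202.1693.

\bibitem[KMP93]{KMP93} I.\,Ya.~Kolpakov-Miroshnichenko, Yu.\,G.~Prokhorov, \emph{Rationality of fields of invariants of some four-dimensional linear groups, and an equivariant construction related to the Segre cubic}, Math. USSR-Sb. 74 (1993).

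\bibitem[Mes90]{Mes90} J.-F.~Mestre, \emph{Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$}, J. Algebra 131 (1990).

\bibitem[Noe13]{Noe13} E.~Noether, \emph{Rationale Funktionenk\"orper}, Jahresber. Deutsch. Math.-Verein. 22 (1913).

\bibitem[Pl09]{Pl09} B.~Plans, \emph{On Noether's problem for central extensions of symmetric and alternating groups}, J. Algebra 321 (2009).

\bibitem[Pr10]{Pr10} Yu.\,G.~Prokhorov, \emph{Fields of invariants of finite linear groups}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.

\bibitem[RS96]{RS96} L.~Rowen, D.~Saltman, \emph{Semidirect product division algebras}, Israel J. Math. 96 (1996).

\bibitem[Sal84]{Sal84} D.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984).

\bibitem[Sca26]{Sca26} F.~Scavia, \emph{Noether's problem for $A_6$ and $A_7$}, arXiv:2609.15163.

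\bibitem[STZ26]{STZ26} F.~Scavia, Yu.~Tschinkel, Z.~Zhang, \emph{Noether's problem for alternating groups}, arXiv:2612.15264.

\bibitem[ST54]{ST54} G.\,C.~Shephard, J.\,A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954).

\bibitem[Tre14]{Tre14} A.\,S.~Trepalin, \emph{Rationality of the quotient of $\Pro^2$ by finite group of automorphisms over arbitrary field of characteristic zero}, Cent. Eur. J. Math. 12 (2014); arXiv:1110.6338.

\bibitem[Vos67]{Vos67} V.\,E.~Voskresenskii, \emph{On two-dimensional algebraic tori II}, Math. USSR-Izv. 1 (1967).

\bibitem[Wil98]{Wil98} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998).

\end{thebibliography}
\end{document}
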